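\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exem}[prop]{Example}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\QED}{\nolinebreak\hfill$\blacksquare$\par\medbreak}

\title{Minimal Lagrangian surfaces in tangent bundles\\
and orthogonal Chebyshev nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anciaux, Guilfoyle and Romon classified locally the minimal Lagrangian surfaces
in the tangent bundle of an oriented Riemannian surface $(\Sigma,g)$, equipped
with its neutral K\"ahler structure: they are affine normal bundles over
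geodesics, except where $g$ is flat. We give a short, elementary proof. The null
curves of a Lagrangian surface project to an orthogonal net of $\Sigma$, and one
integration by parts shows that this is a Chebyshev net when the surface is
minimal. Such a net either collapses to a curve or provides Euclidean
coordinates. The explicit description of the flat case follows at once.
\end{abstract}

\section*{Introduction}

Guilfoyle and Klingenberg (\emph{cf.}~\cite{GK1}, \cite{GK2}) introduced a
pseudo-K\"ahler structure $(\J,\G,\Om)$ of signature $(2,2)$ on the tangent
bundle of an oriented Riemannian surface $(\Sigma,g)$. Its minimal Lagrangian
surfaces were determined by Anciaux, Guilfoyle and Romon \cite{AGR}. Over a
curved base they are affine normal bundles over geodesics (Theorem~\ref{one}
below), while over a flat base there are also graphs, which depend on two
functions of one variable (Theorem~\ref{two}).

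\bigskip

We know of three ways to show that a minimal Lagrangian graph forces $g$ to be
flat. In \cite{AGR} the Levi-Civita connection of $\G$ is computed, and then the
second fundamental form of the graph in isothermal coordinates. A second way is
to combine the Ricci tensor of $\G$ (\emph{cf.}~\cite{AR}) with Dazord's formula
for the differential of the mean curvature form (\cite{Da}; see \cite{Ge} for
neutral signature). Georgiou and Guilfoyle \cite{GG} argue thus for a companion
structure on the tangent bundle. Thirdly, the Euler--Lagrange equation of the
area of a graph is derived in \cite{GK2} in holomorphic coordinates. For a
Lagrangian graph it makes the conformal factor of $g$ the modulus of a
holomorphic function, which implies flatness. In each approach, one further
computation is needed for the surfaces which are not graphs, and another to
integrate the flat case.

\bigskip

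In this paper we obtain the whole classification from one computation, by
choosing coordinates adapted to the surface rather than to $\Sigma$. If
$(p(s,t),V(s,t))$ parametrizes a minimal Lagrangian surface by null coordinates,
then
\[
g(p_s,p_t)=0 \qquad\text{and}\qquad \nabla_s p_t=0 .
\]
The first equation is the orthogonality of the eigenvectors of a symmetric
matrix. The second holds because the area element is, to first order, linear in
$V$. Together they say that $p$ is an orthogonal Chebyshev net, so that
$g=ds^2+dt^2$ after reparametrization, wherever $p$ is regular. We do not need to
compute the connection or the curvature of $\G$. Nor do we use the integrability
of $\J$, isothermal coordinates, the Lagrangian angle or any formula for the
Gauss curvature. The argument also covers the points where the rank of $p$
changes, which are not considered in \cite{AGR}.

\bigskip

The ingredients have precedents. Anciaux \cite{An} used null coordinates to
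describe the minimal Lagrangian surfaces of flat neutral $\mathbb{C}^2$, and
variations along the fibres are those of \cite{GK2}. For normal congruences in
$T\mathbb{S}^2$, Lemma~\ref{null} is the known correspondence between null and
principal directions (\emph{cf.}~\cite{GK1} and \cite[Section~4]{AGR}).
Lemma~\ref{variation} is an analogue for surfaces of the classical description of
the geodesics of a complete lift metric as Jacobi fields along geodesics
(\emph{cf.}~\cite{YI}, \cite{GG}). None of these results is assumed below.

\bigskip

Section 1 contains the definitions, the statements and two lemmas.
Theorem~\ref{one} is proved in Section 2 and Theorem~\ref{two} in Section 3.

\section{Preliminaries and statements}

\subsection{The geometry of $T\Sigma$}

Let $j$ be the rotation by a right angle on $(\Sigma,g)$, let $\om(v,w)=g(jv,w)$
be the area form, and let $\nabla$ be the Levi-Civita connection, with curvature
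tensor $R$. Both $j$ and $\om$ are parallel. A curve in $T\Sigma$ is a pair
$X=(p,V)$, where $V(s)$ is a vector field along a curve $p(s)$ of $\Sigma$, and
we identify its velocity with a pair of tangent vectors to $\Sigma$:
\[
X_s=(p_s,\nabla_sV).
\]
In this splitting the structures of \cite{AGR} are $\J=j\oplus j$, the symplectic
form
\[
\Om\big((v,w),(v',w')\big)=g(w,v')-g(v,w'),
\]
and the metric $\G=\Om(\J\,\cdot,\cdot)$, that is,
\begin{equation}\label{metric}
\G\big((v,w),(v',w')\big)=\om(w,v')+\om(w',v).
\end{equation}
In particular, \emph{a vector $(v,w)$ is null if and only if $v$ and $w$ are
collinear.}

A smooth immersed surface $L$ in $T\Sigma$ is \emph{Lagrangian} if $\Om|_L=0$,
and \emph{non-null} if $\G|_L$ is non-degenerate. A non-null surface is
\emph{minimal} if its mean curvature vector $\vec H$ vanishes or, equivalently,
if its area is stationary under compactly supported variations. The \emph{rank}
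of $L$ at a point is that of the restriction to $L$ of the projection
$\pi:T\Sigma\to\Sigma$. Given a unit speed curve $\ga(s)$ of $\Sigma$ and a
function $a(s)$, the surface
\begin{equation}\label{bundle}
X(s,t)=\big(\ga(s),\,a(s)\ga'(s)+t\,j\ga'(s)\big)
\end{equation}
is an \emph{affine normal bundle} over $\ga$.

\subsection{The main theorems}

\begin{theo}\label{one}
Let $L$ be a smooth, non-null minimal Lagrangian surface of $T\Sigma$. Each point
of $L$ has a neighbourhood $L'$ in $L$ such that
\begin{itemize}
\item[(i)] either $L'$ is an open part of an affine normal bundle over a
geodesic,
\item[(ii)] or $g$ is flat on an open subset of $\Sigma$ which is contained and
dense in $\pi(L')$.
\end{itemize}
Conversely, every affine normal bundle over a geodesic is a non-null minimal
Lagrangian surface.
\end{theo}

This is Theorem 1 of \cite{AGR} with its local meaning spelled out. The word
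``affine'', which appears in the abstract of \cite{AGR}, is needed in view of the
converse. Flatness can only be asserted on the projection of the surface, since a
smooth metric may be modified freely elsewhere. If $\Sigma$ is connected and $g$
is real analytic, then (ii) makes all of $\Sigma$ flat.

At a point of rank two (i) is impossible, so $g$ is flat near its projection. The
local study of such points thus reduces to the Euclidean plane.

\begin{theo}\label{two}
Let $\Sigma$ be the Euclidean plane $(\R^2,\langle\cdot,\cdot\rangle)$. Then $\G$
is flat, of signature $(2,2)$. A surface of rank two is non-null, minimal and
Lagrangian if and only if it is locally the graph of the gradient of a function
\[
u(p)=f_1(s)+f_2(t),\qquad s=\langle p,e\rangle,\quad t=\langle p,je\rangle,
\]
where $e$ is a constant unit vector and $f_1''(s)\neq f_2''(t)$.
\end{theo}

The last inequality is the exact condition for the graph to be non-null. It
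replaces the requirement in \cite{AGR} that $f_1$ and $f_2$ be non-constant.

\subsection{Two preliminary lemmas}

\begin{lemm}\label{null}
Let $\Pi$ be a Lagrangian plane tangent to $T\Sigma$ at $(p,V)$, on which $\G$ is
non-degenerate. Then $\Pi$ is Lorentzian, and there is an orthonormal basis
$(e_1,e_2)$ of $T_p\Sigma$ such that the two null lines of $\Pi$ are spanned by
vectors of the form
\[
(e_1,\lambda e_1)\qquad\text{and}\qquad (e_2,\mu e_2)\ \text{ or }\ (0,e_2).
\]
\end{lemm}
\emph{Proof.}
If $\Pi$ is a graph $\{(v,Av)\}$, the Lagrangian condition says that $A$ is
symmetric, and we take an orthonormal basis of eigenvectors. Otherwise $\Pi$
contains a vector $(0,e_2)$ with $|e_2|=1$, and the Lagrangian condition gives
$v\perp e_2$ for all $(v,w)\in\Pi$. These $v$ are not all zero, since
$\G|_\Pi\neq0$. So $\Pi$ contains some $(e_1,w)$ and, subtracting a multiple of
$(0,e_2)$, some $(e_1,\lambda e_1)$. In both cases we have found two independent
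null vectors in the non-degenerate plane $\Pi$. \QED

A non-null Lagrangian surface therefore carries two transverse fields of null
lines. Taking a local first integral of each, we get \emph{null coordinates},
that is, a parametrization $X(s,t)=(p,V)$ for which $X_s$ and $X_t$ are null. By
Lemma~\ref{null}, the vectors $p_s$ and $p_t$ do not vanish simultaneously, and
\begin{equation}\label{orth}
g(p_s,p_t)=g(p_s,\nabla_tV)=g(\nabla_sV,p_t)=0 .
\end{equation}
Recall also that $\nabla_sp_t=\nabla_tp_s$, since $\nabla$ has no torsion.

\begin{lemm}\label{variation}
Let $X=(p,V)$ parametrize a non-null surface by null coordinates.
\begin{itemize}
\item[(a)] If $X$ is minimal, then $\nabla_sp_t=0$.
\item[(b)] If $p_t\equiv0$ or if $g$ is flat, then $X$ is minimal if and only if
$\nabla_sp_t=0$ and $\nabla_s\nabla_tV=0$.
\end{itemize}
\end{lemm}
\emph{Proof.}
Take a compactly supported variation of $X$, with parameter $\eps$ and arbitrary
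initial velocity $Z=(U,W)=(p_\eps,\nabla_\eps V)$, and let $E,F,G$ be the
coefficients of the induced metric. Since $E$ and $G$ vanish at $\eps=0$, the
area element is $\sqrt{F^2-EG}=|F|+O(\eps^2)$. So $X$ is minimal if and only if
$\int F\,ds\,dt$ is stationary.\footnote{This is also immediate from the
definition by $\vec H$. If $D$ is the Levi-Civita connection of $\G$, then
$D_sX_t=D_tX_s$ is normal because $E=G=0$, and hence equals $F\vec H$. The
derivative of $\int F$ is
$\int\big(\G(D_sZ,X_t)+\G(X_s,D_tZ)\big)=-2\int F\,\G(Z,\vec H)$.}
By (\ref{metric}),
\[
F=\om(\nabla_sV,p_t)+\om(\nabla_tV,p_s).
\]
At $\eps=0$ we have $\nabla_\eps p_s=\nabla_sU$ and
$\nabla_\eps\nabla_sV=\nabla_sW+R(U,p_s)V$, and likewise with $t$ in place of
$s$. Differentiating and integrating by parts, we get
\[
\frac{d}{d\eps}\Big|_{0}\int F\,ds\,dt
=-\int\Big(2\,\om(W,\nabla_sp_t)
+\om(\nabla_s\nabla_tV+\nabla_t\nabla_sV,\,U)-\rho\Big)\,ds\,dt,
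\]
where $\rho=\om(R(U,p_s)V,p_t)+\om(R(U,p_t)V,p_s)$. Taking $U=0$ gives (a). Under
either assumption of (b) we have $\rho=0$ and
$\nabla_s\nabla_tV-\nabla_t\nabla_sV=R(p_s,p_t)V=0$, so (b) follows as $U$ and
$W$ are arbitrary. \QED

\section{Proof of Theorem \ref{one}}

Parametrize a neighbourhood $L'$ of the given point by null coordinates $(s,t)$
ranging over an open rectangle $I\times I'$. Exchanging $s$ and $t$ and shrinking
the rectangle if necessary, we may assume that $p_s$ does not vanish. By
Lemma~\ref{variation}(a),
\[
\pa_t|p_s|^2=2g(\nabla_tp_s,p_s)=0,\qquad
\pa_s|p_t|^2=2g(\nabla_sp_t,p_t)=0 .
\]
Thus $|p_t|$ is a function $b(t)$, and we may reparametrize $s$ so that
$|p_s|=1$. Since $p_s\perp p_t$ by (\ref{orth}),
\begin{equation}\label{net}
p^*g=ds^2+b(t)^2\,dt^2 .
\end{equation}
The two cases of the theorem correspond to $b\equiv0$ and $b\not\equiv0$.

\subsection{Rank one everywhere}

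\begin{prop}
If $b\equiv0$, then (i) holds. Conversely, an affine normal bundle over a
geodesic is non-null, Lagrangian and minimal.
\end{prop}
\emph{Proof.}
Here $p(s,t)=\ga(s)$ is a unit speed curve. Let $k$ be its geodesic curvature and
write $V=a\ga'+c\,j\ga'$, so that $X_t=(0,\,a_t\ga'+c_t\,j\ga')$. Then $a_t=0$ by
(\ref{orth}), and $c_t\neq0$ because $X$ is an immersion. Hence $L'$ is an open
part of an affine normal bundle over $\ga$. By Lemma~\ref{variation}(b),
\[
0=g(\nabla_s\nabla_tV,\ga')=-k\,c_t ,
\]
so $\ga$ is a geodesic.

Conversely, if $\ga$ is a geodesic, the immersion (\ref{bundle}) has
$X_s=(\ga',a'\ga')$ and $X_t=(0,j\ga')$. These vectors are null, with
$\Om(X_s,X_t)=0$ and $\G(X_s,X_t)=-1$, and Lemma~\ref{variation}(b) gives
minimality. \QED

\subsection{Rank two somewhere}

\begin{prop}
If $b\not\equiv0$, then (ii) holds.
\end{prop}
\emph{Proof.}
By (\ref{net}), $p$ is a local diffeomorphism on $O=I\times\{b>0\}$, and
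$(s,\int b\,dt)$ are local Euclidean coordinates for $g$. So $p(O)$ is open and
flat.

It remains to see that $p(O)$ is dense in $\pi(L')$. If $b(t_0)=0$, the component
of $\{b=0\}$ containing $t_0$ is not all of $I'$, so it has an endpoint
$t_1\in I'$, which is a limit of points where $b>0$. Since $p_t$ vanishes between
$t_0$ and $t_1$, the point $p(s,t_0)=p(s,t_1)$ lies in the closure of $p(O)$.
\QED

This completes the proof of Theorem~\ref{one}.

\section{The case of $T\R^2$}

\emph{Proof of Theorem \ref{two}.}
With $p=(x_1,x_2)$ and $V=(y_1,y_2)$, formula (\ref{metric}) reads
$\G=2(dy_1\,dx_2-dy_2\,dx_1)$, which is flat of signature $(2,2)$.

Let $L$ be non-null, minimal, Lagrangian and of rank two. Then $b>0$ in
(\ref{net}), and we may reparametrize $t$ so that $b=1$. The map $p$ is now the
restriction of an isometry of the plane. Up to translations of $s,t$ and the sign
of $t$, we thus have $p=se+t\,je$ for a constant unit vector $e$. Writing
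$V=v_1e+v_2\,je$, we read from (\ref{orth}) that $\pa_tv_1=\pa_sv_2=0$. Hence $V$
is the gradient of a function $f_1(s)+f_2(t)$.

For any graph of this form, $X_s=(e,f_1''e)$ and $X_t=(je,f_2''je)$ are null,
with $\Om(X_s,X_t)=0$ and $\G(X_s,X_t)=f_1''(s)-f_2''(t)$. So the graph is
Lagrangian, it is non-null exactly when $f_1''(s)\neq f_2''(t)$, and it is then
minimal by Lemma~\ref{variation}(b). \QED

\begin{rema}
In \cite{AGR} the flat case is also considered for $u$ merely of class $C^2$,
minimality then meaning that the Lagrangian angle
$\arg\big(2u_{x_1x_2}+i(u_{x_2x_2}-u_{x_1x_1})\big)$ is constant. This says that
the Hessian of $u$ has constant eigendirections $e$ and $je$. Hence $u_{st}=0$,
and the same formula holds with $f_1,f_2$ of class $C^2$.
\end{rema}

\begin{exem}
The immersion $X(s,t)=\big((s,t^2),(0,t)\big)$ into $T\R^2$ is Lagrangian, with
$X_s,X_t$ null and $\G(X_s,X_t)=-1$. It is minimal by Lemma~\ref{variation}(b).
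Its rank drops along $t=0$, and its projection is the closed upper half-plane.
The metric may be made non-flat arbitrarily close to this half-plane without
affecting the surface. So (ii) cannot be improved to flatness on a neighbourhood
of $\pi(L')$.
\end{exem}

\end{document}
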